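\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\gof}{\mathrm{gof}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Testing and estimation in the Gaussian sequence model:\\ a short proof by posterior sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider observations from $\calN(\theta,I_D)$, where $\theta$ lies in a compact, convex and orthosymmetric set $\Gamma$. Jia and Polyanskiy proved that the sample complexities of estimation and goodness-of-fit testing obey $n_\est(\Gamma,\epsilon)\le 64\log(2D)\,\epsilon^2\, n_\gof(\Gamma,\epsilon/\sqrt2)^2$. We give a one-page proof, based on the observation that differences between posterior samples are subgaussian. It replaces $64\log(2D)$ by $8$ and applies unchanged when $D=\infty$. With testing radius $\epsilon/2$, the same idea covers every centrally symmetric compact convex set.
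\end{abstract}

\tableofcontents

\section{Introduction}

Given samples from an unknown member of a non-parametric class $\Gamma$, one may try to learn that member to accuracy $\epsilon$, or merely to decide whether it equals a given null or is $\epsilon$-far from it. Write $n_\est(\Gamma,\epsilon)$ and $n_\gof(\Gamma,\epsilon)$ for the numbers of samples that these tasks require. For an unconstrained Gaussian mean in $\RR^d$ they are of order $d/\epsilon^2$ and $\sqrt d/\epsilon^2$. Eliminating $d$ leaves
\begin{equation}\label{eq:relation}
n_\est(\Gamma,\epsilon)\asymp \epsilon^2\, n_\gof(\Gamma,\epsilon)^2 ,
\end{equation}
a relation which Gerber and Polyanskiy \cite{GP24} found in several non-parametric models as well.

Jia and Polyanskiy \cite{JP25} examined \eqref{eq:relation} in the Gaussian sequence model. They showed that it fails for an $\ell_1$-body, but that one direction survives. Their main theorem \cite[Theorem 3.1]{JP25} states that every compact, convex and orthosymmetric $\Gamma\subseteq\RR^D$ satisfies
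\begin{equation}\label{eq:JP}
n_\gof\Big(\Gamma,\frac{\epsilon}{\sqrt2}\Big)^2\ \ge\ \frac{1}{64\log(2D)}\cdot\frac{n_\est(\Gamma,\epsilon)}{\epsilon^2}.
\end{equation}
Their proof tunes a soft-thresholding estimator and invokes upper and lower bounds on its risk from \cite{Joh19}. Comparing these bounds at two consecutive sample sizes yields a vector with small entries and with norm controlled on both sides. Its random sign flips are hard to detect. The logarithm comes from the threshold, and infinite-dimensional sets need a further truncation argument.

\subsection{Our Contribution}

We prove \eqref{eq:JP} without bounding the risk of any explicit estimator. The proof has no threshold to tune and uses no Gaussian tail estimate. The dimension never enters, so the logarithm disappears (Theorem~\ref{thm:main}).

The idea is as follows. Draw $\theta$ from a least favorable prior, observe $Y=\theta+Z/\sqrt n$, and take independent samples $\theta^1,\theta^2,\dots$ from the posterior. The samples are far apart, since their spread is the minimax risk. On the other hand, each $\theta^j$ differs from $Y$ by an exactly Gaussian vector, so their differences are subgaussian at scale $1/\sqrt n$. These two properties give the first of our two steps.
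\begin{enumerate}
\item If estimation is hard, then $\Gamma$ carries a long subgaussian random vector (Lemma~\ref{lem:est}).
\item If testing is easy, then every subgaussian random vector in $\Gamma$ is short (Lemma~\ref{lem:gof}).
\end{enumerate}
The only general tools needed are the minimax theorem and the second-moment bound for testing. Neither relates testing to estimation, and we include the few lines that prove each.

The argument also shows that central symmetry can replace orthosymmetry, at the price of a constant factor in the radius (Theorem~\ref{thm:sym}). Unlike the proof in \cite{JP25}, it does not exhibit a computationally efficient estimator. We do not treat the results of \cite{JP25} on likelihood-free testing.

\subsection{Related Works}

\emph{Testing versus Estimation: } To our knowledge, the proof in \cite{JP25} is the only earlier proof of \eqref{eq:JP}. We take from it the plan of converting hardness of estimation into a prior for testing, and the use of coordinatewise shrinkage and random signs to stay inside $\Gamma$. When $\Gamma$ is also quadratically convex, both sides of \eqref{eq:relation} are governed by Kolmogorov widths \cite{DLM90,Ney23}.

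\emph{Goodness-of-Fit Testing: } The second-moment method is due to Ingster; see \cite{IS03}. Baraud \cite{Bar02} applied it to $\ell_p$-bodies, and Wei, Wainwright and Guntuboyina \cite{WWG19} to cones. Abdalla, Paouris and Vershynin \cite{APV26} recently expressed it through a correlation functional of an arbitrary set of directions.

\emph{Bayesian Estimation: } The minimax theorem goes back to Wald \cite{Wal50}; see also \cite[Chapter 4]{Joh19}. That a posterior sample may be substituted for the true parameter is known as the Nishimori identity, cf.~\cite{LM19}. Guo, Wu, Shamai and Verd\'u \cite{GWSV11} bounded the moments of the Bayes estimation error by those of the Gaussian noise, uniformly over priors. Our subgaussian estimate is of the same kind. Lemma~\ref{lem:est} also selects the point of an interval nearest to zero, a device borrowed from Donoho's optimal-recovery view of shrinkage \cite{Don95}.

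\subsection{Organization}

Section~\ref{sec:prelim} defines the two problems and records three standard facts. Section~\ref{sec:main} states the results. The main theorem is proved in Appendix~\ref{app:main}, the centrally symmetric version in Appendix~\ref{app:sym}, and the standard facts in Appendix~\ref{app:facts}.

\subsection{Notations}

The Euclidean norm and inner product are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$. Subscripts index coordinates and superscripts index samples. Logarithms are natural. A random vector $h$ is called symmetric if $h$ and $-h$ have the same law.

\section{Preliminaries and notation}\label{sec:prelim}

\textbf{Gaussian Sequence Model. } Fix $D\in\{1,2,\dots,\infty\}$ and a nonempty compact convex set $\Gamma$ in $\RR^D$, or in $\ell_2$ if $D=\infty$. The data are i.i.d.\ draws from $\calN(\theta,I_D)$ for an unknown $\theta\in\Gamma$. As in \cite{JP25}, a sample size may be zero.

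\medskip\noindent
\textbf{Goodness-of-Fit Testing. } The complexity $n_\gof(\Gamma,r)$ is the least $m$ for which some test based on $m$ samples distinguishes $\theta=0$ from $\{\theta\in\Gamma:\|\theta\|\ge r\}$, with every error probability at most $1/4$.

\begin{proposition}[Second-moment bound]\label{prop:ingster}
Let $m=n_\gof(\Gamma,r)<\infty$. If $u,u'$ are i.i.d.\ random vectors in $\{\theta\in\Gamma:\|\theta\|\ge r\}$, then $\EE\, e^{m\ip{u}{u'}}\ge2$.
\end{proposition}

\noindent
\textbf{Density Estimation. } Let $R_n=\inf_{\hat\theta}\sup_{\theta\in\Gamma}\EE\|\hat\theta-\theta\|^2$ be the minimax risk with $n$ samples. The complexity $n_\est(\Gamma,\epsilon)$ is the least $n$ with $R_n\le\epsilon^2$. For $n\ge1$ we write the sample mean as $Y=\theta+Z/\sqrt n$, where $Z\sim\calN(0,I_D)$.

\begin{proposition}[Minimax theorem]\label{prop:minimax}
For each $n\ge1$ there is a prior $\pi$ on $\Gamma$ such that, if $\theta\sim\pi$ is independent of $Z$, then $\EE\|\theta-\EE[\theta\mid Y]\|^2\ge R_n$.
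\end{proposition}

\noindent
\textbf{Orthosymmetric Sets. } The set $\Gamma$ is \emph{orthosymmetric} if it is preserved by changing the signs of any set of coordinates. It is \emph{centrally symmetric} if $\Gamma=-\Gamma$, which is a weaker requirement.

\begin{proposition}\label{prop:solid}
If $\Gamma$ is orthosymmetric, $\theta\in\Gamma$ and $|v_i|\le|\theta_i|$ for all $i$, then $v\in\Gamma$.
\end{proposition}

\section{Goodness-of-Fit and Density Estimation}\label{sec:main}

\subsection{A Dimension-Free Inequality for Orthosymmetric Convex Sets}

\begin{theorem}\label{thm:main}
Let $1\le D\le\infty$, and let $\Gamma$ be compact, convex and orthosymmetric. For every $\epsilon>0$,
\[
n_\gof\Big(\Gamma,\frac{\epsilon}{\sqrt2}\Big)^2\ \ge\ \frac18\cdot\frac{n_\est(\Gamma,\epsilon)}{\epsilon^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. Since $64\log 2>8$ and $n_\est$ is nonincreasing in $\epsilon$, we obtain the following at once.

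\begin{corollary}\label{cor:JP}
Under the same assumptions, for all $K\ge1$ and $t\ge1$,
\[
n_\gof\Big(\Gamma,\frac{\epsilon}{\sqrt2}\Big)^2\ \ge\ \frac1{64\log(2K)}\cdot\frac{n_\est(\Gamma,t\epsilon)}{\epsilon^2}.
\]
\end{corollary}

Taking $K=D$ and $t=1$ gives \eqref{eq:JP}. Taking $t=\sqrt3$, with $K$ the coordinate-wise Kolmogorov dimension of $\Gamma$, gives the infinite-dimensional statement \cite[Corollary 2]{JP25}.

\begin{remark}
Theorem~\ref{thm:main} has the best possible order. For quadratically convex $\Gamma$ the reverse inequality holds up to constant factors in the complexities and in $\epsilon$; see \cite{DLM90,Ney23} and \cite[Section 3.3]{JP25}.
\end{remark}

\subsection{Centrally Symmetric Convex Sets}

Orthosymmetry is needed only to reach the radius $\epsilon/\sqrt2$. With a smaller radius, no preferred coordinate system is required.

\begin{theorem}\label{thm:sym}
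Let $1\le D\le\infty$, and let $\Gamma$ be compact, convex and centrally symmetric. For every $\epsilon>0$,
\[
n_\gof\Big(\Gamma,\frac\epsilon2\Big)^2\ \ge\ \frac{n_\est(\Gamma,\epsilon)}{\epsilon^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:sym}.

\begin{remark}
Convexity alone does not suffice. Circular cones with the null at the apex give counterexamples; see \cite{WWG19} and \cite[Section 3.2]{JP25}.
\end{remark}

\newpage
\appendix

\section{Analysis of Estimation and Testing Complexities}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We prove one lemma for each of the two statistical problems.

\begin{lemma}[Estimation]\label{lem:est}
Let $\Gamma$ be orthosymmetric and $n\ge1$. There is a symmetric random vector $h$ in $\Gamma$ with
\[
\EE\|h\|^2\ge\frac23R_n\qquad\text{and}\qquad \EE\, e^{\ip hv}\le\Big(1-\frac{6\|v\|^2}{n}\Big)^{-1/2}\quad\text{whenever }6\|v\|^2<n .
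\]
\end{lemma}

\begin{proof}
Use the prior of Proposition~\ref{prop:minimax}. Given $Y$, draw $\theta^1,\theta^2,\theta^3$ independently from the posterior. Each pair $(\theta^j,Y)$ has the law of $(\theta,Y)$, so each $Z^j=\sqrt n\,(Y-\theta^j)$ has law $\calN(0,I_D)$.

Let $J_i$ be the smallest interval containing $\theta^1_i,\theta^2_i,\theta^3_i$, and let $c_i$ be its point nearest to $0$. With independent uniform signs $\xi_i$, put
\[
h_i=\xi_i\,(\theta^1_i-c_i).
\]
Then $h$ is symmetric. As $c_i$ lies between $0$ and $\theta^1_i$, Proposition~\ref{prop:solid} gives $h\in\Gamma$.

\smallskip\noindent\textbf{Length. } The three samples are exchangeable, and $c$ is a symmetric function of them. Their average $\bar\theta$ minimizes the sum of squared distances to them. By the formula for the expected sample variance, applied given $Y$,
\[
3\,\EE\|h\|^2=\EE\sum_{j=1}^3\|\theta^j-c\|^2\ \ge\ \EE\sum_{j=1}^3\|\theta^j-\bar\theta\|^2=2\,\EE\|\theta-\EE[\theta\mid Y]\|^2\ \ge\ 2R_n .
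\]

\noindent\textbf{Exponential moment. } Let $v\ne0$. Since $|h_i|$ is at most the length of $J_i$, we have $h_i^2\le2\sum_j(\theta^j_i-Y_i)^2=\frac2n\sum_j(Z^j_i)^2$. Average over the signs using $\cosh x\le e^{x^2/2}$, and then apply Jensen's inequality with weights $v_i^2/(3\|v\|^2)$ on the pairs $(i,j)$. With $G\sim\calN(0,1)$, this gives
\[
\EE\, e^{\ip hv}\le\EE\exp\Big(\frac1n\sum_{i,j}v_i^2\,(Z^j_i)^2\Big)\le\EE\exp\Big(\frac{3\|v\|^2}{n}G^2\Big)=\Big(1-\frac{6\|v\|^2}n\Big)^{-1/2}.
\]
No independence among the $Z^j$ was used.
\end{proof}

\begin{lemma}[Testing]\label{lem:gof}
Let $\Gamma$ be centrally symmetric, $r>0$ and $m=n_\gof(\Gamma,r)<\infty$. Every symmetric random vector $h$ in $\Gamma$ satisfies
\[
\EE\|h\|^2\le r^2\sup_{\|v\|\le mr}\EE\, e^{\ip hv}.
\]
\end{lemma}

\begin{proof}
Let $w=\|h\|^2/r^2$ and $W=\EE[w;\,w\ge1]$, so that $\EE\|h\|^2\le r^2(1+W)$. If $W=0$, taking $v=0$ finishes the proof.

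Otherwise, let $\nu$ be the law of $h/\sqrt w$ under the probability measure $W^{-1}w\,\mathbf 1\{w\ge1\}\,d\PP$. It is symmetric and, by convexity, carried by $\{u\in\Gamma:\|u\|=r\}$. Proposition~\ref{prop:ingster}, applied to $\nu$, provides a point $u'$ of norm $r$ such that $v=mu'$ satisfies
\[
\int\cosh\ip uv\,d\nu(u)=\int e^{\ip uv}\,d\nu(u)\ge2 .
\]
Subtracting $1$ and multiplying by $W$, we get
\[
W\le\EE\Big[w\Big(\cosh\frac{\ip hv}{\sqrt w}-1\Big);\,w\ge1\Big]\le\EE\big[\cosh\ip hv-1\big]=\EE\, e^{\ip hv}-1 .
\]
The middle step uses $w(\cosh(x/\sqrt w)-1)\le\cosh x-1$ for $w\ge1$, which holds term by term in the power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\epsilon/\sqrt2$ and $m=n_\gof(\Gamma,r)$, which we may assume finite. If $\Gamma$ has no point of norm $r$, then by convexity all its points have norm less than $r$, and the estimator $0$ shows that $n_\est(\Gamma,\epsilon)=0$. Otherwise Proposition~\ref{prop:ingster}, applied to a point mass, gives $mr^2\ge\log2$. Hence $m\ge1$ and $m^2\epsilon^2\ge2\log2>1$.

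Take $n=\lceil7m^2\epsilon^2\rceil\le8m^2\epsilon^2$, so that $6m^2r^2/n\le3/7$. Applying Lemma~\ref{lem:gof} to the vector $h$ of Lemma~\ref{lem:est},
\[
R_n\le\frac32\,\EE\|h\|^2\le\frac32\,r^2\Big(1-\frac37\Big)^{-1/2}=\sqrt{\frac{63}{64}}\;\epsilon^2<\epsilon^2 .
\]
Therefore $n_\est(\Gamma,\epsilon)\le8m^2\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}\label{app:sym}

\begin{proof}
Put $r=\epsilon/2$ and $m=n_\gof(\Gamma,r)$. As above, we may assume that $m$ is finite and $mr^2\ge\log2$. Then $m^2\epsilon^2>2$, so $n=\lfloor m^2\epsilon^2\rfloor\ge m^2\epsilon^2/2$. Draw two posterior samples as in Lemma~\ref{lem:est}, and set
\[
h=\frac{\theta^1-\theta^2}2=\frac{Z^2-Z^1}{2\sqrt n}.
\]
This vector is symmetric, lies in $\Gamma$, and has $\EE\|h\|^2\ge R_n/2$. By convexity of the exponential,
\[
\EE\, e^{\ip hv}\le\tfrac12\,\EE\, e^{\ip{Z^2}v/\sqrt n}+\tfrac12\,\EE\, e^{-\ip{Z^1}v/\sqrt n}=e^{\|v\|^2/(2n)} .
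\]
Lemma~\ref{lem:gof} now gives $R_n\le2r^2e^{m^2r^2/(2n)}\le\frac12e^{1/4}\epsilon^2<\epsilon^2$. Hence $n_\est(\Gamma,\epsilon)\le m^2\epsilon^2$.
\end{proof}

\subsection{Proofs of the Standard Facts}\label{app:facts}

These are the textbook arguments. They are valid for finite and infinite $D$ alike.

\begin{proof}[Proof of Proposition~\ref{prop:ingster}]
Let $\EE_0$ denote expectation under the null. The likelihood ratio of the samples $X^1,\dots,X^m$ under mean $u$ is $L_u=\exp(\sum_k\ip u{X^k}-m\|u\|^2/2)$, and $\EE_0[L_uL_{u'}]=e^{m\ip u{u'}}$. So the mixture $L=\EE_uL_u$ has $\EE_0L=1$ and $\EE_0L^2=\EE\, e^{m\ip u{u'}}$. For a test $\psi\in[0,1]$ with errors at most $1/4$, Cauchy--Schwarz gives
\[
\tfrac12\le\EE_0[(L-1)\psi]=\EE_0\big[(L-1)(\psi-\tfrac12)\big]\le\tfrac12\sqrt{\EE_0L^2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
For a $\Gamma$-valued estimator $T(Y)$, let $\rho_T(\theta)=\EE_\theta\|T(Y)-\theta\|^2$. This function is continuous on $\Gamma$, because $\Gamma$ is bounded and the law of $Y$ is continuous in $\theta$ in total variation. By convexity of the loss, the set $A=\{f\in C(\Gamma):f\ge\rho_T\text{ for some }T\}$ is convex. It is disjoint from the open convex set $B=\{g\in C(\Gamma):\max g<R_n\}$.

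The Hahn--Banach and Riesz theorems give a nonzero finite signed measure $\pi$ with $\int g\,d\pi\le\int f\,d\pi$ for all $g\in B$ and $f\in A$. Since $B$ is stable under subtracting nonnegative functions, $\pi$ is nonnegative, and we normalize it to a probability measure. Let $g$ run through constants increasing to $R_n$. Then $\int\rho_T\,d\pi\ge R_n$ for every $T$, in particular for the posterior mean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solid}]
Choose independent signs $s_i$ with $\theta_i\,\EE s_i=v_i$. The random vector $(s_i\theta_i)_i$ lies in the closed convex set $\Gamma$, and hence so does its mean $v$.
\end{proof}

\end{document}
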